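\documentclass[12pt,leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools,stmaryrd}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\arr}{\rightarrow}
\newcommand{\mor}{\longrightarrow}
\newcommand{\inc}{\hookrightarrow}
\newcommand{\iso}{\simeq}
\newcommand{\evleq}{\preccurlyeq}
\newcommand{\evmeet}{\bigcurlywedge}
\newcommand{\s}[1]{{#1}^{\arr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sets}{\mathsf{Set}}
\newcommand{\ArrAlg}{\mathsf{ArrAlg}}
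\newcommand{\Tripcart}{\mathsf{Trip}_{\mathsf{cart}}}
\newcommand{\Tripgeom}{\mathsf{Trip}_{\mathsf{geom}}}
\newcommand{\SubTrip}{\mathsf{SubTrip}}

\begin{document}

\title{Persistent predicates for arrow algebras and modified realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Tarantino's main results on arrow algebras: the
correspondence between their morphisms and those of the induced triposes, the
classification of subtriposes by nuclei, and the functoriality of modified
realizability. The main simplification is a description of the Sierpi\'nski
construction and of the modification in terms of the tripos alone. Over a set
$I$, they consist of the predicates on $2\times I$ satisfying one, respectively
two, inequalities which every cartesian transformation preserves.
\end{abstract}

\maketitle

This paper gives a shorter route to the main results of Tarantino's
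\cite{Tar24}, which relates morphisms of arrow algebras to morphisms of
triposes and applies this relation to modified realizability.

An arrow algebra $\A$, in the sense of van den Berg and Bri\"et \cite{BB26},
presents a tripos $P_{\A}$. Three results are announced in the abstract of
\cite{Tar24}. First, implicative morphisms correspond to cartesian
transformations of triposes, and the computationally dense ones to geometric
morphisms. Second, the subtriposes of $P_{\A}$ correspond to the nuclei on
$\A$. Third, the modification $\A\mapsto\A^m$ is a pseudofunctor which
preserves computational density and gives rise to pullback squares of triposes
and toposes. We prove all three in their original generality, without using
any result of \cite{Tar24}.

The difficulty is that an arrow algebra has two orders. The modification is
built from pairs $x_0\evleq x_1$ in the \emph{evidential} order, whereas
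morphisms only respect the \emph{logical} one. Our proof rests on the
observation that, up to isomorphism, evidential monotonicity is a logical
property: it amounts to one inequality between two reindexings, which we call
\emph{persistence}. As a consequence, $P_{\A^m}(I)$ is equivalent to the
preorder of persistent predicates in $P_{\A}(2\times I)$ which are true on
$\{1\}\times I$. In this description the modification of a morphism $f$ acts as
$f$ itself, so that identities, composites and adjunctions need no calculation.

\subsection*{Related work}
In \cite{Tar24}, whose arXiv numbering we follow, the axioms of an implicative
morphism are verified in turn for composites (Prop.~3.4), for powers
(Lem.~5.1), for the two maps attached to a nucleus (Lem.~7.5) and for the
Sierpi\'nski construction (Lem.~8.5). Adjunctions are checked separately for
triposes and for each of the two constructions (Lem.~5.7, Prop.~8.6,
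Thm.~8.15). The last theorem also needs a computation of joins in the
Sierpi\'nski algebra, which goes through strong arrow algebras (Lem.~8.14).
Here no particular function is checked against those axioms, joins enter only
through their universal property, and the only calculation with the combinator
$\mathbf a$ is Lemma~\ref{lem:forall}. For the first result the gain is the
most modest: we keep the use of the generic element made in
\cite[Prop.~5.4]{Tar24}, and replace the surrounding verifications by
Lemma~\ref{lem:mates}. That lemma is the preorder case of the correspondence
between closed and monoidal functors of Eilenberg and Kelly \cite{EK66}. An
analogue of the first result for evidenced frames over a base topos is
\cite[Thm.~5.18]{CCGM26}.

Several other ingredients are borrowed. Persistence is the familiar condition
of Kripke semantics. The formula in Lemma~\ref{lem:persistent} is the one by
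which \cite[Lem.~3.8]{Tar24} makes morphisms monotone; we apply it to
predicates on an arbitrary poset. The condition which singles out modified
predicates among pairs, and the fact that geometric morphisms act on them by
restriction, are noted in \cite[Rem.~8.18]{Tar24} after functoriality has been
proved. The view of modified realizability as a closed subtopos is van
Oosten's \cite{vO97}, and its functoriality for partial combinatory algebras
(PCAs) is Johnstone's \cite{Joh17}. Johnstone also uses the tripos of pairs in
his study of the Gleason cover of a realizability topos \cite{Joh13}, a
construction based on the constant object on $2$. Our
Proposition~\ref{prop:comparison} is close to this in spirit, and we claim no
novelty for it in the case of PCAs.

\subsection*{Contents}
Sections~\ref{sec:triposes} and~\ref{sec:arralg} collect the definitions and
the facts we quote. Section~\ref{sec:trans} proves the correspondence for
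morphisms (Theorem~\ref{thm:morphisms}). Section~\ref{sec:pers} introduces
persistent predicates, which we use in Section~\ref{sec:incl} to classify
subtriposes (Theorem~\ref{thm:nuclei}) and in Section~\ref{sec:mod} to prove
the functoriality of the modification (Theorem~\ref{thm:modification} and
Corollary~\ref{cor:pullback}). We end with a by-product, which answers a
question raised in \cite[Sec.~8.2]{Tar24}.

\subsection*{2-categorical notation}
All our 2-categories are enriched in preorders, and $\iso$ denotes isomorphism
in a preorder. A \emph{pseudofunctor} is monotone on hom-preorders and
preserves identities and composites up to $\iso$. It is \emph{2-fully faithful}
if it is an equivalence on each hom-preorder. We write $f\dashv h$ when
$\id\leq hf$ and $fh\leq\id$; every pseudofunctor preserves this relation.

\section{Background on triposes}\label{sec:triposes}

The material in this section is standard; see \cite{HJP80} and
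\cite[Ch.~2]{vO08}.

\subsection{Triposes and their morphisms}
A \emph{tripos} $P$ is a pseudofunctor from $\Sets^{\mathrm{op}}$ to Heyting
prealgebras which has a generic element, and whose reindexing maps $p^*$ have
adjoints on both sides subject to the Beck--Chevalley condition. The elements
of the fibre $(P(I),\vdash)$ are the \emph{predicates} on $I$. We use the same
name for an element of $P(1)$ and for its reindexings.

A \emph{transformation} $P\mor Q$ is a family of monotone maps $P(I)\mor Q(I)$
commuting with reindexing up to isomorphism. Transformations are ordered
pointwise. One is \emph{cartesian} if it preserves finite meets up to
isomorphism, and \emph{geometric} if it also has a right adjoint; this adjoint
preserves meets, so it is cartesian too. We obtain 2-categories $\Tripcart$ and
$\Tripgeom$. A \emph{geometric morphism} $\Phi:Q\mor P$ consists of a geometric
transformation $\Phi^+:P\mor Q$, the \emph{inverse image}, and a right adjoint
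$\Phi_+$, the \emph{direct image}.

\subsection{Subtriposes}
A geometric morphism $\iota:Q\mor P$ is an \emph{inclusion} if $\iota_+$
reflects the order, or equivalently if $\iota^+\iota_+\iso\id$. Inclusions into
$P$, ordered by factorization up to isomorphism, form the preorder
$\SubTrip(P)$. We say that a predicate $\phi$ of $P$ \emph{lies in} $Q$ if it
is isomorphic to a value of $\iota_+$, or equivalently if
$\iota_+\iota^+\phi\vdash\phi$.

\begin{lemma}\label{lem:factor}
A geometric morphism $\Psi:R\mor P$ factors through an inclusion
$\iota:Q\inc P$ if and only if all values of $\Psi_+$ lie in $Q$. Composition
with $\iota$ reflects the order, so the factorization is essentially unique.
\end{lemma}
\begin{proof}
The condition is clearly necessary. If it holds, put
$\Theta_+\coloneqq\iota^+\Psi_+$ and $\Theta^+\coloneqq\Psi^+\iota_+$. Then
$\Theta^+$ is cartesian, $\iota_+\Theta_+\iso\Psi_+$, and
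\[
\Theta^+\chi\vdash\rho\iff\iota_+\chi\vdash\iota_+\Theta_+\rho
\iff\chi\vdash\Theta_+\rho .
\]
The last claim holds because $\iota_+$ reflects the order.
\end{proof}

The \emph{open} and the \emph{closed} subtripos determined by $u\in P(1)$ are
those for which $\iota_+\iota^+\phi$ is isomorphic to $u\arr\phi$ and to
$\phi\lor u$, respectively. The following classical facts serve only to restate
our results for the toposes $\Sets[P]$; see \cite[Ch.~2]{vO08} for the first
two and \cite[A4.5]{Joh02} for the third.
\begin{enumerate}[label=(T\arabic*)]
\item The construction $P\mapsto\Sets[P]$ is pseudofunctorial on geometric
morphisms, and it identifies subtriposes of $P$ with subtoposes of $\Sets[P]$
up to equivalence.
\item It identifies elements of $P(1)$ with subterminal objects, compatibly
with inverse images and with the formation of open and closed parts.
\item The pullback along a geometric morphism $g$ of the open (resp.\ closed)
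subtopos determined by $U$ is the open (resp.\ closed) subtopos determined by
$g^*U$.
\end{enumerate}

\section{Arrow algebras and their triposes}\label{sec:arralg}

We next recall the basic notions of \cite{BB26}. From that paper we use,
without proof, only that the objects under discussion exist: $P_{\A}$ is a
tripos, and the structures $\A_j$ and $\s\A$ described in
Sections~\ref{sec:incl} and~\ref{sec:mod} are arrow algebras, the latter binary
implicative.

\begin{definition}
An \emph{arrow algebra} $\A=(A,\evleq,\arr,S)$ is a complete lattice
$(A,\evleq)$ with an operation $\arr$, antitone on the left and monotone on the
right, and a subset $S$ which is closed upwards and under modus ponens and
contains
\begin{gather*}
\mathbf k\coloneqq\evmeet_{a,b}a\arr b\arr a,\qquad
\mathbf s\coloneqq\evmeet_{a,b,c}(a\arr b\arr c)\arr(a\arr b)\arr a\arr c,\\
\mathbf a\coloneqq\evmeet_{a,X}\Big(\evmeet_{x\in X}a\arr x\Big)\arr a\arr
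\evmeet_{x\in X}x .
\end{gather*}
Here $\arr$ associates to the right, and $X$ ranges over all subsets of the
image of $\arr$.
\end{definition}

By \cite[Sec.~5]{BB26}, there is a tripos $P_{\A}$ with $P_{\A}(I)=A^I$,
reindexing by precomposition, pointwise $\arr$ as Heyting implication, and
\[
\phi\vdash\psi\iff\evmeet_{i\in I}\phi(i)\arr\psi(i)\in S .
\]
By reflexivity of $\vdash$ and upward closure, $\phi\evleq\psi$ pointwise
implies $\phi\vdash\psi$; in particular the constant $\top$ is a top element.
By $\mathbf k$ and modus ponens, $a\in S$ if and only if $\top\vdash a$. We put
$\partial a\coloneqq\top\arr a$, so that $\partial\phi\iso\phi$ as in any
Heyting prealgebra.

We shall need a formula for the universal quantifier. It is essentially that of
\cite{BB26}, and we include the proof.

\begin{lemma}\label{lem:forall}
For $p:J\mor I$ and $\psi\in A^J$, let
$(\forall_p\psi)(i)\coloneqq\evmeet_{p(k)=i}\partial\psi(k)$. Then, for every
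$\phi\in A^I$, we have $\phi\vdash\forall_p\psi$ if and only if
$p^*\phi\vdash\psi$.
\end{lemma}
\begin{proof}
One direction follows from $p^*\forall_p\psi\evleq\partial\psi\iso\psi$. For
the other, if $p^*\phi\vdash\psi$ then
$r\coloneqq\evmeet_{k\in J}\phi(p(k))\arr\partial\psi(k)$ belongs to $S$. Each
$\partial\psi(k)$ is an implication, so for every $i\in I$
\[
\mathbf a\ \evleq\
\Big(\evmeet_{p(k)=i}\phi(i)\arr\partial\psi(k)\Big)\arr\phi(i)\arr
(\forall_p\psi)(i)\ \evleq\ r\arr\phi(i)\arr(\forall_p\psi)(i).
\]
Hence $\top\vdash r\vdash\phi\arr\forall_p\psi$ in $P_{\A}(I)$.
\end{proof}

\section{Morphisms and transformations}\label{sec:trans}

We come to the first of the three results. The definitions are those of
\cite{Tar24}.

\begin{definition}
An \emph{implicative morphism} $\A\mor\B$ is a function $f:A\mor B$ such that:
\begin{enumerate}[label=\roman*.]
\item $f(S_A)\subseteq S_B$;
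\item $\evmeet_{a,a'}f(a\arr a')\arr f(a)\arr f(a')\in S_B$;
\item if $X\subseteq A\times A$ and $\evmeet_{(a,a')\in X}a\arr a'\in S_A$,
then $\evmeet_{(a,a')\in X}f(a)\arr f(a')\in S_B$.
\end{enumerate}
Such morphisms are ordered as elements of $P_{\B}(A)$. We call $f$
\emph{computationally dense} if there is an implicative morphism $h:\B\mor\A$
with $\id_A\vdash hf$ and $fh\vdash\id_B$.
\end{definition}

Condition (ii) and the preservation of binary meets are two instances of a
single rule.

\begin{lemma}\label{lem:mates}
A monotone map $F$ between Heyting prealgebras preserves binary meets if and
only if $F(y\arr z)\vdash Fy\arr Fz$ for all $y,z$.
\end{lemma}
\begin{proof}
Consider the rule: if $x\land y\vdash z$, then $Fx\land Fy\vdash Fz$. As $F$ is
monotone, the rule is equivalent to its instance at the least possible $z$,
namely $x\land y$. It is likewise equivalent to its instance at the greatest
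possible $x$, namely $y\arr z$. These instances are the two conditions in the
statement.
\end{proof}

\begin{theorem}[{\cite[Prop.~5.4, Thm.~5.8, Prop.~5.9]{Tar24}}]
\label{thm:morphisms}
A function $f:A\mor B$ is an implicative morphism if and only if $f\circ-$ is a
cartesian transformation $P_{\A}\mor P_{\B}$, and a computationally dense one
if and only if $f\circ-$ is geometric.

The two kinds of morphism form 2-categories $\ArrAlg$ and
$\ArrAlg_{\mathsf{cd}}$, and $f\mapsto f\circ-$ defines 2-fully faithful
2-functors
\[
\ArrAlg\mor\Tripcart,\qquad \ArrAlg_{\mathsf{cd}}\mor\Tripgeom .
\]
\end{theorem}
\begin{proof}
Postcomposition commutes with reindexing. Condition (iii) says that it is
monotone on every fibre, since $\phi\vdash\psi$ depends only on the image $X$
of $(\phi,\psi):I\mor A\times A$. Given this, (i) says that it preserves
$\top$. Condition (ii) is the inequality
$f(\phi\arr\psi)\vdash f\phi\arr f\psi$ for the two projections
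$A\times A\mor A$, of which every pair $\phi,\psi$ is a reindexing. By
Lemma~\ref{lem:mates}, the three conditions therefore say that $f\circ-$ is
cartesian.

Every $\phi\in A^I$ equals $\phi^*(\id_A)$. Hence every transformation
$\Phi:P_{\A}\mor P_{\B}$ is isomorphic to $\Phi(\id_A)\circ-$, and
$f\circ-\leq f'\circ-$ holds exactly when $f\vdash f'$. So $\ArrAlg$ inherits
its identities and its monotone composition from $\Tripcart$, and the first
2-functor is 2-fully faithful. As such, it preserves and reflects the property
of having a right adjoint. Since the geometric transformations are the left
adjoints of $\Tripcart$, the remaining claims follow.
\end{proof}

\section{Persistent predicates}\label{sec:pers}

Let us now express monotonicity for the evidential order in the language of the
tripos. For a poset $K$, we denote by $s,t:\{(k,l)\mid k\leq l\}\mor K$ the
first and the second projection.

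\begin{definition}
Let $P$ be a tripos. A predicate $\phi\in P(K)$ is \emph{persistent} if
$s^*\phi\vdash t^*\phi$.
\end{definition}

The condition only mentions reindexing and the order. Thus every transformation
preserves persistent predicates, and these are closed under isomorphism, finite
meets and reindexing along monotone maps.

\begin{lemma}\label{lem:persistent}
A predicate $\phi\in P_{\A}(K)$ is persistent if and only if it is isomorphic
to a monotone function $K\mor(A,\evleq)$. In that case, one such function is
\[
\bar\phi(k)\coloneqq\evmeet_{k\leq l}\partial\phi(l).
\]
\end{lemma}
\begin{proof}
A monotone $\phi$ satisfies $s^*\phi\evleq t^*\phi$, so it is persistent. For
any $\phi$, the function $\bar\phi$ is monotone and
$\bar\phi\evleq\partial\phi\iso\phi$. Finally $\bar\phi=\forall_s t^*\phi$, so
by Lemma~\ref{lem:forall} persistence is equivalent to $\phi\vdash\bar\phi$.
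\end{proof}

We use the lemma for two kinds of poset: $K=(A,\evleq)$ in the next corollary,
and $K=2\times I$ in Section~\ref{sec:mod}.

\begin{corollary}\label{cor:monotone}
Every transformation $\Phi:P_{\A}\mor P_{\B}$ is isomorphic to postcomposition
with the $\evleq$-monotone function $\bar f$, where $f\coloneqq\Phi(\id_A)$. In
particular, $f\iso\bar f$ for every implicative morphism $f$.
\end{corollary}
\begin{proof}
The predicate $\id_A$ is persistent on $(A,\evleq)$, hence so is its image $f$.
\end{proof}

\section{Nuclei and inclusions}\label{sec:incl}

We turn to the second result. A \emph{nucleus} on $\A$ is a $\evleq$-monotone
function $j:A\mor A$ such that
\[
\phi\vdash j\phi\qquad\text{and}\qquad
\phi\arr j\psi\vdash j\phi\arr j\psi
\]
for all predicates $\phi,\psi$ on the same set. By reindexing it suffices to
ask this for $\id_A$ and for the two projections $A\times A\mor A$, which is
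the form given in \cite{BB26}. Nuclei form a subpreorder $\mathsf N(\A)$ of
$P_{\A}(A)$. By \cite[Sec.~3]{BB26}, each of them determines an arrow algebra
$\A_j$ on the same lattice, with implication $a\arr jb$ and with $j^{-1}(S)$ in
place of $S$. We write $\vdash^j$ for the order of $P_{\A_j}$.

\begin{lemma}[{cf.\ \cite[Prop.~6.3]{BB26}}]\label{lem:nucleus}
There is an inclusion $P_{\A_j}\inc P_{\A}$ whose inverse image is the identity
and whose direct image is $j\circ-$.
\end{lemma}
\begin{proof}
The second inequality above yields the rule
\begin{equation}\label{eq:rule}
\text{if }\ \chi\land\phi\vdash j\psi,\ \text{ then }\
\chi\land j\phi\vdash j\psi .
\end{equation}
Given $\phi,\psi$, let $r\coloneqq\evmeet_i\phi(i)\arr j\psi(i)$. Then
$\phi\vdash j\psi$ means $r\in S$, while $\phi\vdash^j\psi$ means $jr\in S$.
The former implies the latter as $r\vdash jr$. The converse holds because
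$\phi\land r\vdash j\psi$, whence $\phi\land jr\vdash j\psi$ by
\eqref{eq:rule}. So the identity and $j\circ-$ form a Galois connection, and in
particular both are monotone.

The left adjoint is surjective, so it preserves $\top$ and the counit is an
isomorphism. It preserves binary meets because
$j\phi\land j\psi\vdash j(\phi\land\psi)$, which follows from
$\phi\land\psi\vdash j(\phi\land\psi)$ by two uses of \eqref{eq:rule}.
\end{proof}

\begin{theorem}[{\cite[Prop.~7.7, Cor.~7.8]{Tar24}}]\label{thm:nuclei}
The assignment $j\mapsto P_{\A_j}$ is an equivalence between
$\mathsf N(\A)^{\mathrm{op}}$ and $\SubTrip(P_{\A})$. Hence every subtopos of
$\Sets[P_{\A}]$ is equivalent to $\Sets[P_{\A_j}]$ for an essentially unique
nucleus $j$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:factor}, $P_{\A_j}$ factors through $P_{\A_k}$ if and only if
$kj\vdash j$. This is equivalent to $k\vdash j$, since $k\vdash kj$ and
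$jj\vdash j$.

Let $\iota:Q\inc P_{\A}$ be any inclusion. The transformation $\iota_+\iota^+$
is cartesian, inflationary and idempotent, and by Corollary~\ref{cor:monotone}
it is isomorphic to $j\circ-$ for a $\evleq$-monotone $j$. By
Lemma~\ref{lem:mates},
\[
\phi\arr j\psi\ \vdash\ j(\phi\arr j\psi)\ \vdash\ j\phi\arr jj\psi\ \vdash\
j\phi\arr j\psi,
\]
so $j$ is a nucleus. The same predicates lie in $Q$ and in $P_{\A_j}$, so the
two are equivalent by Lemma~\ref{lem:factor}. The statement on toposes follows
by (T1).
\end{proof}

\section{Functoriality of modified realizability}\label{sec:mod}

For the third result, we first define two constructions on triposes which are
functorial by their very form. We then show that they are the Sierpi\'nski
construction and the modification.

\subsection{Two constructions on triposes}
Let $2=\{0<1\}$, and give $2\times I$ the product order with $I$ discrete. For
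a tripos $P$ and $\phi\in P(2\times I)$, let $\phi_0,\phi_1\in P(I)$ be the
reindexings of $\phi$ along $i\mapsto(0,i)$ and $i\mapsto(1,i)$. We define two
subpreorders of $P(2\times I)$:
\[
\s P(I)\coloneqq\{\phi\mid s^*\phi\vdash t^*\phi\},\qquad
P^m(I)\coloneqq\{\phi\mid s^*\phi\vdash t^*\phi\text{ and }\top\vdash\phi_1\}.
\]
Both are closed under isomorphism and finite meets. Every cartesian
transformation $P\mor Q$ maps $\s P(I)$ into $\s Q(I)$ and $P^m(I)$ into
$Q^m(I)$, because it preserves the order, reindexing and $\top$.

\begin{remark}
In general $P(2\times I)$ is not the product of two copies of $P(I)$. In a
realizability tripos, an entailment over $2\times I$ requires one realizer which
works for both components. This is precisely the uniformity between actual and
potential realizers which modified realizability asks for.
\end{remark}

\subsection{The constructions on arrow algebras}
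An arrow algebra is \emph{binary implicative} if
$a\arr(b\curlywedge b')=(a\arr b)\curlywedge(a\arr b')$ for all $a,b,b'$, and
\emph{modifiable} if in addition $\bot\arr a=\top$ for all $a$. These span full
sub-2-categories $\ArrAlg_{\mathsf{bi}}$ and $\ArrAlg_{\mathsf{mod}}$ of
$\ArrAlg$.

For binary implicative $\A$, the \emph{Sierpi\'nski construction}
\cite[Prop.~7.2]{BB26} is the binary implicative arrow algebra $\s\A$ of pairs
$x=(x_0,x_1)$ with $x_0\evleq x_1$, ordered componentwise, with
\[
x\arr y\coloneqq\big((x_0\arr y_0)\curlywedge(x_1\arr y_1),\ x_1\arr y_1\big),
\qquad \s S\coloneqq\{x\mid x_0\in S\}.
\]
We identify functions $I\mor\s A$ with monotone functions $2\times I\mor A$.

Let $u\coloneqq(\bot,\top)$ and let $c$ be the nucleus $x\mapsto x\lor u$ on
$\s\A$. All we use about $c$ is that $c\phi$ is a join of $\phi$ and $u$ in
each fibre.\footnote{By Corollary~\ref{cor:monotone}, the transformation
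$-\lor u$ is represented by a $\evleq$-monotone function. Any such function is
a nucleus, by the laws of Heyting prealgebras, and may be taken as $c$.} For
modifiable $\A$, the \emph{modification} of $\A$ is $\A^m\coloneqq(\s\A)_c$.
Thus $P_{\A^m}$ is the closed subtripos of $P_{\s\A}$ determined by $u$.

\begin{proposition}\label{prop:comparison}
For $\A$ binary implicative, respectively modifiable, there are equivalences of
preorders
\[
P_{\s\A}(I)\mor\s{(P_{\A})}(I),\quad\phi\mapsto\phi,
\qquad\qquad
P_{\A^m}(I)\mor(P_{\A})^m(I),\quad\phi\mapsto c\phi .
\]
In the modifiable case, every $\phi\in P_{\s\A}(I)$ satisfies
\begin{equation}\label{eq:closed}
c\phi\iso\phi\iff u\vdash\phi\iff\top\vdash\phi_1 .
\end{equation}
\end{proposition}
\begin{proof}
By the definition of $\s S$, the relation $\phi\vdash\psi$ in $P_{\s\A}(I)$
means
\[
\evmeet_{i\in I}\Big(\big(\phi_0(i)\arr\psi_0(i)\big)\curlywedge
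\big(\phi_1(i)\arr\psi_1(i)\big)\Big)\in S,
\]
which is the relation $\phi\vdash\psi$ in $P_{\A}(2\times I)$. So
$P_{\s\A}(I)$ is the subpreorder of $P_{\A}(2\times I)$ on the monotone
functions, and the first equivalence is Lemma~\ref{lem:persistent}.

In \eqref{eq:closed}, the first step is the universal property of the join. The
second is read off the formula just displayed, since
$\bot\arr\phi_0(i)=\top$. By Lemma~\ref{lem:nucleus}, $c\circ-$ is an
equivalence from $P_{\A^m}(I)$ onto the predicates with $c\phi\iso\phi$.
Combining this with \eqref{eq:closed} and the first equivalence gives the
second.
\end{proof}

\subsection{Functoriality}
Let $f:\A\mor\B$ be an implicative morphism between binary implicative,
respectively modifiable, arrow algebras. As in \cite{Tar24}, we consider the
functions
\[
\s f(x_0,x_1)\coloneqq\big(\bar f(x_0),\bar f(x_1)\big),\qquad
f^m\coloneqq\s f\circ c .
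\]

\begin{theorem}[{\cite[Prop.~8.6, Thm.~8.15]{Tar24}}]\label{thm:modification}
These assignments define pseudofunctors
\[
\s{(-)}:\ArrAlg_{\mathsf{bi}}\mor\ArrAlg_{\mathsf{bi}},\qquad
(-)^m:\ArrAlg_{\mathsf{mod}}\mor\ArrAlg .
\]
If $f$ is computationally dense with right adjoint $h$, then $\s f\dashv\s h$
and $f^m\dashv h^m$. For every morphism $f$ of $\ArrAlg_{\mathsf{mod}}$, and so
in particular for every right adjoint, the square
\[\begin{tikzcd}
\A^m \rar["f^m"] \dar["c"'] & \B^m \dar["c"]\\
\s\A \rar["\s f"'] & \s\B
\end{tikzcd}\]
commutes up to isomorphism.
\end{theorem}
\begin{proof}
Let $T$ be either construction, and let $E$ be the corresponding equivalence of
Proposition~\ref{prop:comparison}. We claim that, for every
$\phi\in P_{T\A}(I)$,
\begin{equation}\label{eq:transport}
E(Tf\circ\phi)\iso f\circ E\phi\quad\text{in }P_{\B}(2\times I).
\end{equation}
For $T=\s{(-)}$ this is just $\bar f\iso f$. For $T=(-)^m$, it follows that
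$\s fc\phi\iso f\circ E\phi$. The right-hand side belongs to $(P_{\B})^m(I)$,
as $f\circ-$ is cartesian. So $c\s fc\phi\iso\s fc\phi$ by \eqref{eq:closed}.
This proves \eqref{eq:transport}, and for $\phi=\id$ it is the commutativity of
the square.

By \eqref{eq:transport}, $Tf\circ-$ is a restriction of $f\circ-$, transported
along equivalences. It is therefore monotone and preserves finite meets, so
$Tf$ is an implicative morphism by Theorem~\ref{thm:morphisms}. Moreover
\eqref{eq:transport} gives
\[
E(T\id\circ\phi)\iso E\phi,\qquad
E(Tg\circ Tf\circ\phi)\iso gf\circ E\phi\iso E(T(gf)\circ\phi),
\]
and $E(Tf\circ\phi)\vdash E(Tf'\circ\phi)$ whenever $f\vdash f'$. Taking
$\phi=\id$ and cancelling $E$ shows that $T$ is a pseudofunctor. In particular
it preserves adjunctions.
\end{proof}

By Theorem~\ref{thm:morphisms}, a geometric morphism $\Phi:P_{\B}\mor P_{\A}$
comes from an adjunction $f\dashv h$ in $\ArrAlg$. We write $\s\Phi$ and
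$\Phi^m$ for the geometric morphisms given by $\s f\dashv\s h$ and
$f^m\dashv h^m$.

\begin{corollary}[{\cite[Cor.~8.16]{Tar24}}]\label{cor:pullback}
For modifiable $\A$ and $\B$, the square
\[\begin{tikzcd}
P_{\B^m} \rar["\Phi^m"] \dar[hook] & P_{\A^m} \dar[hook]\\
P_{\s\B} \rar["\s\Phi"'] & P_{\s\A}
\end{tikzcd}\]
is a pullback of triposes and geometric morphisms, and it induces a pullback of
toposes.
\end{corollary}
\begin{proof}
The square commutes by Theorem~\ref{thm:modification} applied to $h$. For
$\psi\in P_{\s\B}(I)$, using \eqref{eq:closed}, $f\dashv h$ and
$f\top\iso\top$, we have
\[
u\vdash\s h\psi\iff\top\vdash h\psi_1\iff\top\vdash\psi_1\iff u\vdash\psi .
\]
That is, $\s h\psi$ lies in $P_{\A^m}$ exactly when $\psi$ lies in $P_{\B^m}$.
By Lemma~\ref{lem:factor}, a geometric morphism $\Psi$ into $P_{\s\B}$ then
factors through $P_{\B^m}$ exactly when $\s\Phi\circ\Psi$ factors through
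$P_{\A^m}$. Since composition with an inclusion reflects the order, this is the
universal property of the pullback.

As $\s f\dashv\s h$, the same display says that $\s f(u)\iso u$. The claim for
toposes follows by (T2) and (T3).
\end{proof}

\subsection{The two projections}
The three results are now proved. We close by showing that our description also
accounts for the projections $\pi_0,\pi_1:\s A\mor A$. The statements on
$\pi_1$ are \cite[Lem.~8.8, Prop.~8.11, Prop.~8.19]{Tar24}. Those on $\pi_0$
are due to Johnstone for discrete absolute PCAs \cite[Lem.~3.1]{Joh13}, and
their extension to arrow algebras is posed as a question in
\cite[Sec.~8.2]{Tar24}.

\begin{proposition}
For every binary implicative $\A$, postcomposition with $\pi_0$ and with
$\pi_1$ gives the inverse images of two disjoint inclusions
$P_{\A}\inc P_{\s\A}$.

For modifiable arrow algebras, the inclusion given by $\pi_1$ is the open
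subtripos determined by $u$. These open inclusions, together with $\Phi$ and
$\s\Phi$, form a pullback of triposes which induces a pullback of toposes.
\end{proposition}
\begin{proof}
The maps $\phi\mapsto\phi_0$ and $\phi\mapsto\phi_1$ are restrictions of
reindexing maps of $P_{\A}$, so they are cartesian by
Proposition~\ref{prop:comparison}. By Lemma~\ref{lem:forall}, the first has the
right adjoint $\alpha\mapsto(\partial\alpha,\top)$, whose values are monotone.
The second has the right adjoint $\alpha\mapsto(\alpha,\alpha)$, which is
reindexing along $2\times I\mor I$, because $\phi\evleq(\phi_1,\phi_1)$. Both
counits are isomorphisms. A predicate lying in both subtriposes satisfies
$\phi_1\iso\top$ and $\phi\iso(\phi_1,\phi_1)$, hence $\phi\iso\top$; so they
are disjoint.

In the modifiable case, \eqref{eq:closed} gives
\[
\psi\vdash u\arr\phi\iff u\vdash\psi\arr\phi\iff\psi_1\vdash\phi_1
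\iff\psi\vdash(\phi_1,\phi_1),
\]
so the inclusion given by $\pi_1$ is the open one determined by $u$. A
geometric morphism $\Psi$ factors through it if and only if $\Psi^+u\iso\top$.
Indeed, this is necessary because $\pi_1u=\top$, and sufficient by
Lemma~\ref{lem:factor} because $u\arr\Psi_+\rho\iso\Psi_+(\Psi^+u\arr\rho)$.
The square commutes as $\pi_1\s f\iso f\pi_1$, and it is a pullback as
$\s f(u)\iso u$. For toposes, apply (T2) and (T3) again.
\end{proof}

\end{document}
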